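\documentclass[12pt,a4paper]{article}

\usepackage{times}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\opt}{\text{\textsc{opt}}}
\newcommand{\alg}{\text{\textsc{alg}}}
\newcommand{\um}{\chi_{um}}
\newcommand{\vr}{\chi_{vr}}
\newcommand{\cmax}{c_{\max}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{Hitting Sets Online: A Short Proof of the\\ Even--Smorodinsky Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the online hitting set problem, ranges of a known hypergraph $H$ are
  revealed one at a time, and each must be stabbed immediately by points that
  are chosen irrevocably. Even and Smorodinsky proved that if the ranges are
  closed under unions of intersecting pairs, then the best deterministic
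  competitive ratio lies between $\um(H)-1$ and $\um(H)$, where $\um$ is the
  unique-max chromatic number. Most of their proof is spent on the lower
  bound, which goes through a decomposition forest.

  We prove this bound with one definition and one short lemma. For each point
  $x$, keep presenting the largest unstabbed range that contains $x$, and
  color $x$ by the time at which the algorithm chooses it. The algorithm
  cannot tell the points of a range apart before it stabs that range, so every
  range has a unique point of minimum color. The equality for separable
  hypergraphs follows by applying the lemma to singletons.
\end{abstract}

\section{Introduction}

A hitting set of a hypergraph $H=(X,R)$ is a set of points that meets every
range. In the online version of the problem, $H$ is known, an adversary reveals
some of its ranges in sequence, and the algorithm maintains a growing set that
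meets all the ranges revealed so far. Let $\rho(H)$ denote the best competitive
ratio of a deterministic algorithm. Alon et al.~\cite{AAABN09} showed that
$\rho(H)=O(\log|X|\cdot\log|R|)$ in general. Better bounds are known for
several geometric hypergraphs; see, e.g.,~\cite{ES14,DST25}.

\paragraph{Unique-max coloring and the competitive ratio.}
Call $H$ \emph{$I$-type} if its ranges are closed under unions of intersecting
pairs. Even and Smorodinsky~\cite{ES14} proved that every such hypergraph
satisfies
\[
  \um(H)-1\le\rho(H)\le\um(H),
\]
extending their result for connected subgraphs of a graph~\cite{ES11}. The
upper bound takes a few lines, and we keep their argument. For the lower bound,
they use an online algorithm to build a labeled forest. They establish four
structural propositions about the forest, show that a map from ranges to its
nodes is well defined, and then analyze the coloring of points by depth.

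\paragraph{The new proof.}
We define the color of each point directly, by a separate run of the algorithm.
All that remains to check is that the runs of the points of a range coincide
until that range is stabbed (Lemma~\ref{lem:lb}). No forest is built, and no
sub-hypergraph is considered. The full strength of the original is retained:
both reductions are black-box, and equality holds when all singletons are
ranges.

\paragraph{Related work.}
For algorithms that add one point per step, our coloring is the depth coloring
of~\cite{ES14} shifted by one. What is new is the way it is defined and
verified. One may view $x$ as a hidden target and its color as the number of
queries spent on finding it. This view comes from searching in trees, which is
known to be equivalent to vertex ranking; see Onak and Parys~\cite{OP06} and
the account in~\cite{EKS16}.

We know of no other published proof for all $I$-type hypergraphs. For connected
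subgraphs, the lower bound can also be read off the connected component game of
Cheilaris and T\'oth~\cite{CT11}, or the splitter game for
treedepth~\cite[Sec.~3.1.1]{Pil25}. That route follows the parameter through a
sequence of subgraphs, using its behavior under vertex deletion and under
passing to components. An adaptation to hypergraphs needs the analogous facts
for sub-hypergraphs, and must account for points that lie in no surviving
range. The proof given here uses nothing about $\um$ beyond its definition.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:intervals}
illustrates the idea on intervals. The entire proof is in
Section~\ref{sec:main}. Section~\ref{sec:connected} recovers the application to
graphs, and Section~\ref{sec:discussion} comments on randomization.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The online problem.}
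Throughout, $X$ is a finite set of \emph{points} and $R$ is a nonempty family
of nonempty subsets of $X$, called \emph{ranges}. At a given moment, a range is
\emph{stabbed} if it contains a point that the algorithm has chosen. This term
applies to every range in $R$, whether or not it has been presented. When a
range is presented, the algorithm may choose further points, after which that
range must be stabbed. Choices are never undone.

For an input sequence $\sigma$, let $\alg(\sigma)$ be the set of points chosen
by $\alg$, and let $\opt(\sigma)$ be a smallest set that meets every range of
$\sigma$.

\begin{definition}
  For a deterministic online algorithm $\alg$, let
  \[
    \rho_H(\alg)=\max_{\sigma}\frac{|\alg(\sigma)|}{|\opt(\sigma)|},
  \]
  where $\sigma$ runs over the nonempty finite sequences of ranges. The
  \emph{competitive ratio of $H$} is $\rho(H)=\min_{\alg}\rho_H(\alg)$.
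\end{definition}

We allow several points to be chosen in one step. The upper bound below uses
only one point per unstabbed range, so the results also hold under that
restriction.

\paragraph{$I$-type hypergraphs.}
The following two notions are taken from~\cite{ES14}.

\begin{definition}
  The hypergraph $H=(X,R)$ is \emph{$I$-type} if $r\cup r'\in R$ whenever
  $r,r'\in R$ intersect. It is \emph{separable} if all singletons of $X$ are
  ranges.
\end{definition}

\paragraph{Unique-max colorings.}
Given $c:X\to\NN$, write $\cmax(r)$ for the largest color in a range $r$.

\begin{definition}
  The coloring $c$ is \emph{unique-max} if the color $\cmax(r)$ occurs exactly
  once in each range $r$. The fewest colors in such a coloring is denoted by
  $\um(H)$.
\end{definition}

\section{Special Case: Intervals on the Line}\label{sec:intervals}

This section is only an illustration. Let the ranges be the intervals of
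$\{1,\ldots,5\}$, and suppose that the algorithm stabs an unstabbed interval at
its lower median. For each $x$, start afresh and keep presenting the longest
unstabbed interval that contains $x$. Record the list $L_x$ of chosen points
and the position $c(x)$ of $x$ in this list:
\[
\begin{array}{c|ccccc}
  x    & 1     & 2       & 3   & 4     & 5\\ \hline
  L_x  & (3,1) & (3,1,2) & (3) & (3,4) & (3,4,5)\\
  c(x) & 2     & 3       & 1   & 2     & 3
\end{array}
\]
The lists of the points of any interval agree up to and including their first
entry in that interval. For $[4,5]$ the common prefix is $(3,4)$, and for
$[2,4]$ it is $(3)$. The last entry of the prefix is the unique point of
minimum color in the interval. The same happens for every deterministic
algorithm on every $I$-type hypergraph.

\section{The Main Result}\label{sec:main}

The next two statements are Theorem~7 and Corollary~8 in the arXiv version
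of~\cite{ES14}.

\begin{theorem}[Even and Smorodinsky]\label{thm:main}
  Every $I$-type hypergraph $H$ satisfies
  \[
    \um(H)-1\le\rho(H)\le\um(H).
  \]
\end{theorem}

\begin{corollary}[Even and Smorodinsky]\label{coro:sep}
  Every separable $I$-type hypergraph $H$ satisfies $\rho(H)=\um(H)$.
\end{corollary}

The proof also tells which of the two values is taken. This makes explicit a
remark in~\cite{ES14} on the ``neutral'' role of the extra color.

\begin{corollary}\label{coro:exact}
  If $H$ is $I$-type, then $\rho(H)$ is the minimum of $|\{\cmax(r): r\in R\}|$
  over all unique-max colorings $c$. In particular, if no range is a singleton,
  then $\rho(H)=\um(H)-1$.
\end{corollary}

For the rest of this section, $H=(X,R)$ is $I$-type.

\subsection{Proof of $\rho(H)\le\um(H)$}

This direction is the argument of~\cite{ES14}. Given a unique-max coloring $c$,
let $\alg_c$ answer each unstabbed range by choosing its point of largest
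color.

\begin{lemma}\label{lem:ub}
  If at most $k$ colors occur as $\cmax(r)$, then $\rho_H(\alg_c)\le k$.
\end{lemma}
\begin{proof}
  Fix an input $\sigma$ and a point $z$. Two points chosen in response to
  ranges $r,r'\ni z$ have different colors, since otherwise the largest color
  of the range $r\cup r'$ would occur twice. So at most $k$ points are chosen
  in response to ranges that contain $z$. Every range of $\sigma$ contains
  some $z\in\opt(\sigma)$, and hence $|\alg_c(\sigma)|\le k\,|\opt(\sigma)|$.
\end{proof}

Applying the lemma to a coloring with $\um(H)$ colors gives the upper bound.

\subsection{Proof of $\um(H)\le\rho(H)+1$}

Let $\alg$ be any deterministic algorithm, and let
$k=\lfloor\rho_H(\alg)\rfloor$. If some unstabbed range contains a point $x$,
then the union of all such ranges is again an unstabbed range, because $H$ is
$I$-type. Call it the \emph{largest unstabbed range at $x$}.

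\paragraph{The coloring.}
For each $x\in X$, define the \emph{run of $x$} as follows.
\begin{quote}
  Start $\alg$ afresh. While some unstabbed range contains $x$, present the
  largest unstabbed range at $x$.
\end{quote}
Each step adds a point, so the run halts. Let $L_x$ list the chosen points in
order of choice, with points of the same step listed according to a fixed order
of $X$. The single point $x$ hits every presented range, so $|L_x|\le k$. Set
\[
  c(x)=\begin{cases}
    \text{the position of $x$ in $L_x$} & \text{if $x$ appears in $L_x$,}\\
    k+1 & \text{otherwise.}
  \end{cases}
\]

\begin{lemma}\label{lem:lb}
  In every range $r$, the smallest color is at most $k$ and occurs exactly
  once.
\end{lemma}
\begin{proof}
  Suppose that $r$ is unstabbed, and let $x,y\in r$. The largest unstabbed
  range at $x$ includes $r$, so it contains $y$, and so it is included in the
  largest unstabbed range at $y$. By symmetry, the two are equal.

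  Thus, as long as $r$ is unstabbed, the runs of all the points of $r$
  continue, present the same range, and receive the same answer from the
  deterministic algorithm. The lists $L_x$, for $x\in r$, therefore have a
  common prefix $y_1,\ldots,y_t$ whose only entry in $r$ is $y_t$. Then
  $c(y_t)=t\le k$. Every other $x\in r$ is absent from this prefix, so
  $c(x)>t$.
\end{proof}

By the lemma, $c'=k+1-c$ is a unique-max coloring with colors in
$\{0,\ldots,k\}$. Taking $\alg$ optimal gives $\um(H)\le k+1\le\rho(H)+1$,
which completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proofs of the corollaries}

Let $k$ and $c'$ be as above, for an optimal algorithm. By Lemma~\ref{lem:lb},
the largest value of $c'$ on each range lies in $\{1,\ldots,k\}$.

\begin{proof}[Proof of Corollary~\ref{coro:sep}]
  Since each $\{x\}$ is a range, $c'$ never takes the value $0$. Hence
  $\um(H)\le k\le\rho(H)$, and Theorem~\ref{thm:main} gives the reverse
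  inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:exact}]
  The minimum is at least $\rho(H)$ by Lemma~\ref{lem:ub}, and $c'$ shows that
  it is at most $k\le\rho(H)$. If no range is a singleton, then the lowest
  color of a unique-max coloring is not the largest color of any range. Thus
  $\rho(H)\le\um(H)-1$, and equality follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Online Hitting Set for Connected Subgraphs}\label{sec:connected}

Given a graph $G=(V,E)$, let the ranges of $H_G$ be the nonempty vertex sets
that induce connected subgraphs. A \emph{vertex ranking} of $G$ is a coloring
in which every simple path between two distinct vertices of equal color passes
through a vertex of larger color. Let $\vr(G)$ be the fewest colors in a vertex
ranking.

\begin{corollary}[\cite{ES11,ES14}]
  $\rho(H_G)=\vr(G)$.
\end{corollary}
\begin{proof}
  The hypergraph $H_G$ is $I$-type and separable, so by
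  Corollary~\ref{coro:sep} it suffices to show that its unique-max colorings
  are the vertex rankings of $G$. In a unique-max coloring, the top vertex of a
  path with distinct, equally colored ends is internal and has a larger color
  than the ends. In a vertex ranking, a connected set cannot have two vertices
  of its largest color, since a path joining them inside the set would pass
  through a larger color.
\end{proof}

\section{Discussion}\label{sec:discussion}

The coloring is computed from $|X|$ runs of at most $k$ steps each, and it uses
the competitive guarantee of $\alg$ only on inputs with $|\opt(\sigma)|=1$.
Determinism is what makes the runs in Lemma~\ref{lem:lb} coincide, and it
cannot be dropped from the theorem. For intervals on $n$ points we have
$\um=\lfloor\log_2 n\rfloor+1$ (see~\cite{ES14}), whereas Zhou, Cao, and
Zhang~\cite{ZCZ26} give a randomized algorithm with ratio
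$\frac12\log_2 n+O(\sqrt{\log n})$ against an oblivious adversary. It would be
interesting to describe the randomized competitive ratio of every $I$-type
hypergraph by a coloring parameter.

\end{document}
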